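# Sharp weight conditions and moment consistency for the bootstrap of semiparametric M-estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition on exchangeable weights for the bootstrap to be consistent over a class of semiparametric M-estimation problems, with the nuisance parameter refitted in each resample. It follows that the theorem of Cheng and Huang (2010) holds without its $L_{2,1}$ condition on the weights and without its two additional empirical-process conditions. Its remaining assumptions on the bootstrap estimator follow from standard conditions on the unweighted problem. We also prove consistency of the bootstrap variance and higher moments when the nuisance parameter converges more slowly than $n^{-1/2}$, a case left open by Cheng (2015).

## 1. Previous results and what is new

Let $X_1,\dots,X_n$ be i.i.d. with law $P$ and empirical measure $\mathbb P_n$, and put $\mathbb G_n=\sqrt n(\mathbb P_n-P)$. The parameter is $t=(\theta,\eta)\in T=\Theta\times\mathcal H$, with $\theta$ Euclidean and true value $t_0$. The estimator $\hat t$ maximizes $\mathbb P_nm_t$. The bootstrap estimator $\hat t^*$ maximizes $\mathbb P_n^*m_t$, where $\mathbb P_n^*=n^{-1}\sum_iW_i\delta_{X_i}$ and the weights $W_i=W_{ni}$ are independent of the data.

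Put $c_n^2=n^{-1}\sum_i(W_i-1)^2$. The standard conditions on the weights, due to Præstgaard and Wellner (1993), are:

- **W1.** $(W_1,\dots,W_n)$ is exchangeable.
- **W2.** $W_i\ge0$ and $\sum_iW_i=n$.
- **W3.** $\limsup_n\|W_1\|_{2,1}<\infty$, where $\|W_1\|_{2,1}=\int_0^\infty\sqrt{\Pr(W_1>u)}\,du$.
- **W4.** $\lim_{\lambda\to\infty}\limsup_n\sup_{u\ge\lambda}u^2\Pr(W_1>u)=0$.
- **W5.** $c_n\to c\in(0,\infty)$ in probability.

**Distributional consistency.** Theorem 1 of Cheng and Huang (2010), hereafter CH, shows that the conditional law of $\sqrt n(\hat\theta^*-\hat\theta)/c$ consistently estimates the law of $\sqrt n(\hat\theta-\theta_0)$. It assumes W1–W5 and their conditions I and S1–S3 for asymptotic normality. It also assumes an envelope condition SB1, a Donsker condition SB2, a bootstrap nuisance rate SB3, and consistency of $\hat\theta^*$. Ma and Kosorok (2005) had treated i.i.d. weights.

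Later work covers other estimators. Tang and Westling (2024) assume conditions on the bootstrap nuisance estimator and remainder. Lin and Han (2026) need no additional model conditions for cross-fitted estimators, but they assume W1–W5 and do not refit the nuisance. Fan et al. (2026) use i.i.d. multipliers and note that exchangeable weights require stronger moments.

For the sample mean, the role of negligibility of the largest normalized weight is well known (Mason and Newton 1992; Csörgő, Martsynyuk and Nasari 2012). For multiplier central limit theorems in general Banach spaces, the $L_{2,1}$ condition cannot be weakened (Ledoux and Talagrand 1986).

**Moment consistency.** CH leave this question open. Kato (2011) treats parametric models. Cheng (2015) treats semiparametric models with a root-$n$ nuisance rate, and describes relaxing that rate as "quite challenging". He also assumes an $L_p$ maximal inequality for the bootstrap process. For the variance, his sufficient condition for that inequality requires more than four moments of the weights. I know of no general result for slower nuisance rates.

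**New results.**

1. Theorems 1 and 2 give an exact condition on the weights, in terms of the complexity of the problem. The sufficiency part can be applied using assumptions on the unweighted problem only.
2. Corollary 3 removes SB1, SB2 and W3 from CH's theorem and replaces W4 by a necessary condition. It also finds the exact complexity threshold up to which W3 can be dropped.
3. Theorem 4 proves moment consistency for any polynomial nuisance rate faster than $n^{-1/4}$. For the variance, W1–W5 suffice. For Efron's bootstrap and the Bayesian bootstrap, all moments converge without any higher-moment assumption on the model.

## 2. Statements

W1 and W2 are assumed throughout. As in CH, we assume enough measurability to use Fubini's theorem. In particular, the estimators and suprema below are taken to be measurable. Stochastic orders refer to the joint law of data and weights, while $\Pr_W$ and $E_W$ are conditional on the data. The constant $C$ may change from line to line.

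### The weights

Put
$$\sigma_n=\frac{c_n}{\sqrt n},\qquad a_i=\frac{W_i-1}{c_n\sqrt n},\qquad \nu_n=\max_i|a_i|,\qquad T_n^*=\frac{\hat\theta^*-\hat\theta}{\sigma_n},$$
with $a_i=0$ and $T_n^*=0$ if $c_n=0$. Then $\mathbb P_n^*-\mathbb P_n=\sigma_n\sum_ia_i\delta_{X_i}$ and $\sum_i a_i=0$. When $c_n>0$, we have $1=\sum_i a_i^2\le\nu_n\sum_i|a_i|$. Since $\sum_i|W_i-1|\le2n$,
$$\sigma_n\sum_i|a_i|\le2,\qquad \sigma_n\le2\nu_n.\tag{1}$$
Write $a_{(1)}\ge\dots\ge a_{(n)}$ for the ordered absolute values $|a_i|$.

### The complexity of the problem

Fix $d:T\to[0,\infty)$ with $d(t_0)=0$ and $|\theta-\theta_0|\le Cd(t)$. In CH, $d(t)=|\theta-\theta_0|+\|\eta-\eta_0\|$. For bounded $\Theta$, this may be truncated at 1.

A **modulus** is a sequence $\varepsilon$ with $\varepsilon_1=1$, $\varepsilon_k\downarrow0$ and $k^{1/4}\varepsilon_k$ nondecreasing. It is **polynomial** if $\varepsilon_k=k^{-b}$ for some $0<b\le1/4$. The two monotonicity properties give
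$$\varepsilon_k\ge k^{-1/4},\qquad \sqrt k\,\varepsilon_k\le\sum_{j\le k}\frac{\varepsilon_j}{\sqrt j}\le4\sqrt k\,\varepsilon_k.\tag{2}$$
Every null sequence is bounded by a multiple of a modulus. Indeed, if $\gamma_1=1$ and $\gamma_k\downarrow0$, take $\varepsilon_k=\max_{j\le k}\gamma_j(j/k)^{1/4}$.

A family $\{f_t\}$ of integrable functions **has modulus $\varepsilon$** if, for all $k\ge1$,
$$EZ_k\le C\varepsilon_k,\qquad\text{where}\quad Z_k=\sup_t\frac{|\mathbb G_kf_t|}{1+\sqrt k\,d(t)^2}.$$
This is a ratio condition of the kind used by Pakes and Pollard (1989). Lemma 5 shows that the usual hypotheses give a polynomial modulus. Validity of the bootstrap is decided by
$$\Lambda_n(\varepsilon)=\sum_{j=1}^na_{(j)}\frac{\varepsilon_j}{\sqrt j}.$$

### Conditions on the model

Let $\psi_t$ be the score, written $\tilde m$ in CH. A subscript $0$ means evaluation at $t_0$.

**(S$_\varepsilon$)** $P\psi_0=0$, and $B=P\psi_0\psi_0'$ is finite and nonsingular. There are $\rho>0$ and a nonsingular matrix $A$ such that
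$$|P\psi_t-A(\theta-\theta_0)|\le Cd(t)^2\quad\text{for }d(t)\le\rho,$$
and $\{\psi_t-\psi_0:d(t)\le\rho\}$ has modulus $\varepsilon$.

Put $\Sigma=A^{-1}B(A^{-1})'$. We also need one of the next two conditions. The first weakens CH's assumptions on the two estimators.

**(R)** For both $(Q,t,s)=(\mathbb P_n,\hat t,\sigma_n\wedge n^{-1/2})$ and $(Q,t,s)=(\mathbb P_n^*,\hat t^*,\sigma_n)$,
$$\theta-\theta_0=o_P(1),\qquad d(t)^2=o_P(s)+O_P(|\theta-\theta_0|^2),\qquad Q\psi_t=o_P(s).$$

The second does not involve the law of the weights.

**(M$_\varepsilon$)** We have $\hat t=t(\mathbb P_n)$ and $\hat t^*=t(\mathbb P_n^*)$ for a rule $t(Q)$ defined on finitely supported probability measures, and:

- **M1.** $P(m_t-m_0)\le-\kappa d(t)^2$ for all $t$, with $\kappa>0$.
- **M2.** $\{m_t-m_0:d(t)\le\rho\}$ has modulus $\varepsilon$, and $\{m_t-m_0:t\in T\}$ has some modulus.
- **M3.** For every $Q$, the point $t=t(Q)$ satisfies $Qm_t\ge Qm_0$. If $d(t)\le\rho$, it also satisfies $|Q\psi_t|\le|Qe_t|$. Here $\{e_t:d(t)\le\rho\}$ is a fixed family with modulus $\varepsilon$ and $|Pe_t|\le Cd(t)^2$.

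An exact score equation corresponds to $e_t=0$. Nonzero $e_t$ allows active constraints, as in Section 7. The second half of M2 follows from the first if the class is Glivenko–Cantelli with an integrable envelope.

### Results

**Theorem 1 (sufficiency).** Assume (S$_\varepsilon$) and either (R) or (M$_\varepsilon$). Suppose that $\varepsilon_n/c_n\to0$ and $\Lambda_n(\varepsilon)\to0$ in probability. Then $\sqrt n(\hat\theta-\theta_0)\Rightarrow N(0,\Sigma)$,
$$T_n^*=-A^{-1}\sum_ia_i\psi_0(X_i)+o_P(1),\tag{3}$$
and
$$\sup_x\big|\Pr\nolimits_W(T_n^*\le x)-\Pr(\sqrt n(\hat\theta-\theta_0)\le x)\big|\to0\quad\text{in probability}.\tag{4}$$

**Theorem 2 (necessity).** For every modulus $\varepsilon$ there is a problem satisfying (S$_\varepsilon$) and (M$_\varepsilon$), with exact maximizers and $e_t=0$, that has the following property. For every weight scheme with $\varepsilon_n/c_n\to0$ in probability, (4) implies $\Lambda_n(\varepsilon)\to0$ in probability.

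The standing assumption $\varepsilon_n/c_n\to0$ excludes only very small perturbations of the sample, and it follows from W5. Theorem 2 concerns validity over the whole class. A particular model may tolerate more schemes.

**Corollary 3.** All limits of random variables below are in probability.

(i) If $\sum_k\varepsilon_k^2/k<\infty$, in particular if $\varepsilon$ is polynomial, then $\Lambda_n(\varepsilon)\to0$ if and only if $\nu_n\to0$.

(ii) If $\sum_k\varepsilon_k^2/k=\infty$, some scheme satisfying W1, W2, W4 and W5 is inconsistent in the problem of Theorem 2.

(iii) $\Lambda_n(\varepsilon)\to0$ for every modulus if and only if $\nu_n\to0$ and $\sum_ja_{(j)}/\sqrt j=O_P(1)$.

(iv) CH's Theorem 1 remains true when SB1, SB2 and W3 are deleted and W4 is weakened to $\max_iW_i/\sqrt n\to0$. Given W1, W2 and W5, this last condition is necessary, already for a sample mean.

For polynomial moduli, Theorem 1 thus covers normalized i.i.d. positive multipliers with any finite nonzero variance. It also covers the delete-$h$ jackknife whenever $n-h\to\infty$ and $h/(n\varepsilon_n^2)\to\infty$, since there $c_n^2=h/(n-h)$ and $\nu_n^2\le1/\min(h,n-h)$.

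**Theorem 4 (moments).** Let $\Theta$ be bounded. Assume (S$_\varepsilon$) and (M$_\varepsilon$), with all moduli polynomial. Assume W5 and $\nu_n\to0$ in probability. Put $T_n=\sqrt n(\hat\theta^*-\hat\theta)/c$ and let $G\sim N(0,\Sigma)$. Then
$$E_W\,g(T_n)\to Eg(G)\quad\text{in probability}\tag{5}$$
in each of the following cases.

(a) $\sup_nEW_1^r<\infty$ for every $r$, and $g$ is any continuous function of polynomial growth.

(b) For some $q>p\ge2$, the function $\psi_0$ and the envelopes of the families in (S$_\varepsilon$) and (M$_\varepsilon$) lie in $L_q(P)$. Moreover $Ec_n^p\to c^p$, and $g$ is continuous with $|g(x)|\le C(1+|x|^p)$.

In (b), the condition $Ec_n^p\to c^p$ is necessary, already for a sample mean. For $p=2$ it follows from W1–W5.

Case (a) includes Efron's bootstrap and the Bayesian bootstrap.

## 3. Verifying a polynomial modulus

We use the notation
$$D_i=\delta_{X_i}-P,\qquad S_k=\sum_{i\le k}D_i,\qquad \|\mu\|_k=\sup_t\frac{|\mu f_t|}{k^{-1/2}+d(t)^2}.$$
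Then $Z_k=\|S_k\|_k/k$, and $\|\cdot\|_k$ increases with $k$.

**Lemma 5.** Each condition below gives a polynomial modulus. In (a), the conclusion holds for the subfamily $\{f_t:d(t)\le\rho\}$, for some $\rho>0$.

(a) For some $0<b\le1/4$ and every sequence $\rho_n\downarrow0$, the supremum $Z_n$ restricted to $d(t)\le\rho_n$ is $O_P(n^{-b})$.

(b) $E\sup_{d(t)\le\delta}|\mathbb G_kf_t|\le\phi_k(\delta)$ for all $k$ and $\delta>0$. Here $\phi_k(\delta)/\delta^\alpha$ is nonincreasing for some $0<\alpha<2$, and $\phi_k(k^{-\gamma})\le Ck^{1/2-2\gamma}$ for some $\gamma>1/4$.

(c) The family has an envelope $F\in L_q(P)$ with $q>2$. Its bracketing entropy satisfies $\log N_{[\,]}(u,L_2(P))\le Cu^{-\alpha}$ with $0<\alpha<2$. Finally, $Pf_t^2\le Cd(t)^\beta$ for some $\beta>0$.

Condition (b) is the standard hypothesis for a convergence rate $n^{-\gamma}$, as in the unweighted half of CH's Theorem 3.

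*Proof.* (a) There is an integer $M$ such that, for the family restricted to $d(t)\le1/M$,
$$\Pr(Z_n>Mn^{-b})\le1/16\quad\text{for all }n\ge M.$$
Otherwise, choosing a violating $n$ for each $M$ would produce a sequence $\rho_n\downarrow0$ that contradicts the hypothesis.

Fix $k$ and $j\ge M$, and put $x=2M(jk)^{1-b}$. Let $S'$ be an independent copy of $S$. Since $\|\cdot\|_k\le\|\cdot\|_{jk}$,
$$\Pr(\|S_{jk}-S'_{jk}\|_k>x)\le1/8.$$
This difference is a sum of $j$ independent symmetric copies $B_l$ of $S_k-S_k'$. Lévy's inequality gives
$$\Pr\big(\max_{l\le j}\|B_l\|_k>x\big)\le2\Pr\Big(\Big\|\sum_{l\le j}B_l\Big\|_k>x\Big)\le\tfrac14.$$
By independence, $\Pr(\|B_1\|_k>2Mk^{1-b}j^{1-b})\le1/j$. Since $1/(1-b)>1$, this tail is integrable, so $E\|B_1\|_k\le Ck^{1-b}$. Jensen's inequality gives $E\|S_k\|_k\le E\|B_1\|_k$.

(b) Put $r=k^{-1/4}$. Splitting according to the dyadic size of $d(t)/r$ gives
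$$EZ_k\le\phi_k(r)+\sum_{j\ge1}4^{1-j}\phi_k(2^jr)\le C\phi_k(r)\le Ck^{-(2-\alpha)(\gamma-1/4)}.$$

(c) We have
$$Z_k\le\sup_{d(t)\le k^{-1/8}}|\mathbb G_kf_t|+k^{-1/4}\sup_t|\mathbb G_kf_t|.$$
Consider a subfamily with $Pf^2<\delta^2$, where $\delta$ lies in a bounded range. The bracketing inequality (van der Vaart 1998, Lemma 19.34) gives
$$E\sup_f|\mathbb G_kf|\le C\delta^{1-\alpha/2}+C\sqrt k\,PF1\{F>\sqrt k\,\delta^{1+\alpha/2}/C\}.$$
The last term is at most $Ck^{1-q/2}\delta^{-(1+\alpha/2)(q-1)}$. Apply this with constant $\delta$ to the second supremum. Apply it with $\delta=Ck^{-\tau}$, for sufficiently small $\tau>0$, to the first. Both contributions to $EZ_k$ are then polynomially small. ∎

## 4. Proof of Theorem 1

For $v_1\ge\dots\ge v_n\ge v_{n+1}=0$, Abel summation gives
$$\sum_iv_iD_i=\sum_k(v_k-v_{k+1})S_k.\tag{6}$$
This identity underlies the classical multiplier inequality and its refinement by Han and Wellner (2019). We apply it while keeping the quadratic term $d(t)^2$ separate, so that each partial sum is localized at its own scale.

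**Lemma 6.** Let $\{f_t\}$ have modulus $\varepsilon$, and let $(Q,s)$ be either pair in (R).

(i) If $\nu_n=o_P(1)$, then $\sup_t|(Q-P)f_t|/(1+d(t)^2)=o_P(1)$.

(ii) If $\Lambda_n(\varepsilon)+\varepsilon_n/c_n=o_P(1)$, then $\sup_t|(Q-P)f_t|/(s+d(t)^2)=o_P(1)$.

*Proof.* By definition, $|S_kf_t|\le Z_k(\sqrt k+k\,d(t)^2)$. Taking $k=n$ and using $Z_n=O_P(\varepsilon_n)$ proves both claims for $\mathbb P_n$.

For $v$ as in (6), we get $|\sum_iv_iD_if_t|\le U+Vd(t)^2$ for all $t$, where
$$U=\sum_k(v_k-v_{k+1})\sqrt k\,Z_k,\qquad V=\sum_k(v_k-v_{k+1})kZ_k.$$
Clearly $U\le V$. Using (2) and $k\varepsilon_k\le\sum_{j\le k}\varepsilon_j$, and interchanging sums, we obtain
$$EU\le C\sum_jv_j\varepsilon_j/\sqrt j,\qquad EV\le C\sum_jv_j\varepsilon_j.$$

Now condition on $W$ and apply this to the positive and negative parts of $a$. Sorting them does not change the law of the data, and their $j$th largest entries are at most $a_{(j)}$. Hence
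$$|(\mathbb P_n^*-\mathbb P_n)f_t|\le\sigma_nU+\sigma_nVd(t)^2\quad\text{for all }t,$$
with $U\le V$ and $E(U\mid W)\le C\Lambda_n(\varepsilon)$. By (1), for every $k$,
$$E(\sigma_nV\mid W)\le C\sigma_n\sum_ja_{(j)}\varepsilon_j\le C(k\nu_n+\varepsilon_k).$$
So $\nu_n=o_P(1)$ implies $\sigma_nV=o_P(1)$, which proves (i). In (ii) we have $\nu_n\le\Lambda_n(\varepsilon)=o_P(1)$, and also $U=o_P(1)$. ∎

We now prove the theorem. For either choice of $s$, (1) gives $s=o_P(1)$. Also $n^{-1}=o_P(s)$, because $n^{-1}/\sigma_n\le\varepsilon_n/c_n$.

**Step 1: (M$_\varepsilon$) implies (R).** For $t=t(Q)$, M1 and M3 give
$$\kappa d(t)^2\le(Q-P)(m_t-m_0).\tag{7}$$
By Lemma 6(i), the right side is $o_P(1+d(t)^2)$, so $d(t)=o_P(1)$. Lemma 6(ii) for the local family then bounds it by $o_P(s+d(t)^2)$. Thus $d(t)^2=o_P(s)$. With probability tending to one,
$$|Q\psi_t|\le|(Q-P)e_t|+Cd(t)^2,$$
and this is $o_P(s)$ by Lemma 6(ii).

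**Step 2: linearization.** Since $P\psi_0=0$,
$$A(\theta-\theta_0)+Q\psi_0=Q\psi_t-(Q-P)(\psi_t-\psi_0)-\{P\psi_t-A(\theta-\theta_0)\}.\tag{8}$$
Under (R), $d(t)=o_P(1)$. By (R), (S$_\varepsilon$) and Lemma 6(ii), the right side of (8) is $o_P(s)+O_P(|\theta-\theta_0|^2)$.

Chebyshev's inequality, conditional on $W$, gives $Q\psi_0=O_P(n^{-1/2}+s)$. Consistency lets us absorb the quadratic term, so $|\theta-\theta_0|=O_P(n^{-1/2}+s)$. The square of this is $o_P(s)$. Therefore
$$\theta-\theta_0=-A^{-1}Q\psi_0+o_P(s).$$
For $Q=\mathbb P_n$ this gives asymptotic normality. Subtracting the two expansions gives (3).

**Step 3: the conditional limit.** We use Hoeffding's (1952) two-copy argument. Let $L=-A^{-1}\sum_ia_i\psi_0(X_i)$. Define $\tilde L$ from the same data and an independent copy $\tilde a$ of $a$.

Exchangeability and $\sum_i a_i=0$ give $Ea_1^2\le1/n$ and $Ea_1a_2=-Ea_1^2/(n-1)$. Hence
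$$E\Big(\sum_ia_i\tilde a_i\Big)^2=\sum_{i,j}(Ea_ia_j)^2\le\frac1{n-1}.$$
Moreover $\nu_n=o_P(1)$ and $\Pr(c_n>0)\to1$. Lindeberg's theorem, conditional on the weights, shows that $(L,\tilde L)$ converges in law to two independent $N(0,\Sigma)$ vectors.

Let $\Phi$ be the $N(0,\Sigma)$ distribution function. The first two moments of $\Pr_W(L\le x)$ then converge to $\Phi(x)$ and $\Phi(x)^2$. So $\Pr_W(L\le x)\to\Phi(x)$ in probability. By (3) and Markov's inequality, the same holds for $T_n^*$. Monotonicity and the continuity of $\Phi$ make the convergence uniform in $x$, which proves (4). ∎

## 5. Sharpness

### Proof of Theorem 2

The nuisance parameter will reward finitely many observations in ranked order. This is a graded version of the classical non-Glivenko–Cantelli class of finite sets.

Let $X=(Y,U)$, with $Y$ uniform on $\{-1,1\}$ and $U$ independently uniform on $[0,1]$. Put $h_j=\varepsilon_j/\sqrt j$. Let $\mathcal H$ consist of the functions
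$$\eta=\sum_{j=1}^kh_j1_{\{u_j\}},\qquad k\ge0,\quad u_1,\dots,u_k\text{ distinct}.$$
Take $\Theta=[-3,3]$, $t_0=(0,0)$, and
$$m_t(y,u)=\theta y-\theta^2/2+(4+\theta)\eta(u),\qquad \psi_t=\partial_\theta m_t=y-\theta+\eta(u).$$
Let $d(t)=|\theta|+\|\eta\|_{L_2(P)}=|\theta|$.

Then $P(m_t-m_0)=-\theta^2/2$, $P\psi_t=-\theta$ and $\Sigma=1$. The $U_i$ are almost surely distinct, so (2) gives $\sup_\eta|\mathbb G_k\eta|\le4\varepsilon_k$. Also
$$\frac{|\theta\,\mathbb G_kY|}{1+\sqrt k\,\theta^2}\le k^{-1/4}|\mathbb G_kY|.$$
Thus (S$_\varepsilon$), M1 and M2 hold.

Since $4+\theta>0$, a maximizing $\eta$ assigns $h_1,h_2,\dots$ to the atoms of $U$ under $Q$, in decreasing order of mass. The maximizing $\theta$ is unique and equals
$$\theta(Q)=QY+\max_\eta Q\eta\in[-1,2].$$
Hence $Q\psi_{t(Q)}=0$, and M3 holds with $e_t=0$. In particular, $\sqrt n\,\hat\theta=\mathbb G_nY+O(\varepsilon_n)\Rightarrow N(0,1)$.

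Let $a_{[1]}\ge\dots\ge a_{[n]}$ be the ordered signed values of $a$, and put $L=\sum_ia_iY_i$. The formula for $\theta(Q)$ gives exactly
$$T_n^*=L+\sum_ja_{[j]}h_j.$$
Since $a_i\ge-1/(c_n\sqrt n)$, we have $0\le a_{(j)}-a_{[j]}\le2/(c_n\sqrt n)$. By (2),
$$|T_n^*-L-\Lambda_n(\varepsilon)|\le8\varepsilon_n/c_n=o_P(1).$$

If (4) holds, then $L+\Lambda_n\Rightarrow N(0,1)$, so $E\arctan(L+\Lambda_n)\to0$. Given $W$, the variable $L$ is symmetric and satisfies $\Pr(|L|\le2\mid W)\ge3/4$. The function $\arctan$ is increasing, with derivative at least $1/10$ on $[-2,3]$. Hence
$$E\arctan(L+\Lambda_n)=E\{\arctan(L+\Lambda_n)-\arctan L\}\ge\tfrac3{40}E(\Lambda_n\wedge1).$$
So $\Lambda_n\to0$ in probability. ∎

### Proof of Corollary 3

(i) By Cauchy–Schwarz, for every $k$,
$$\nu_n\le\Lambda_n(\varepsilon)\le k\nu_n+\Big(\sum_{j>k}\varepsilon_j^2/j\Big)^{1/2}.$$

(ii) For $j\le n$ put $v_j=h_j/\sum_{i\le n}h_i^2$. Then $\sum_jv_jh_j=1$, while the Euclidean norm $|v|$ tends to 0. Put $\delta_n=n^{-1/2}\sum_jv_j\le|v|\le1$. Let $W^0$ be Efron's weights and $\pi$ an independent uniform permutation, and set
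$$W_i=(1-\delta_n)W_i^0+\sqrt n\,v_{\pi(i)}.$$
W1 and W2 are immediate. W5 holds with $c=1$, because $n^{-1/2}|W-W^0|=o_P(1)$. W4 follows from
$$u^2\Pr(W_1>u)\le u^2\Pr(W_1^0>u/2)+4|v|^2.$$
The $j$th largest weight is at least $\sqrt n\,v_j$. Hence $\Lambda_n(\varepsilon)\ge(1-4\varepsilon_n)/c_n\to1$, and Theorem 2 applies.

(iii) Put $K_n=\sum_ja_{(j)}/\sqrt j$. Sufficiency follows from $\Lambda_n(\varepsilon)\le k\nu_n+\varepsilon_kK_n$. Necessity of $\nu_n\to0$ is clear. If $K_n$ is not tight, there are $\delta>0$ and $n_1<n_2<\cdots$ with $\Pr(K_{n_l}>l)\ge\delta$. Choose a modulus with $\varepsilon_{n_l}\ge1/l$. Then $\Lambda_n(\varepsilon)\ge\varepsilon_nK_n$ does not tend to zero.

(iv) CH's centering assumption and conditions I and S2 give all of (S$_\varepsilon$) except the modulus. Their S1 gives $\mathbb G_n(\psi_t-\psi_0)=O_P(d(t))$, uniformly on shrinking neighborhoods, as it is used in their proof. Since $d/(1+\sqrt n\,d^2)\le n^{-1/4}$, Lemma 5(a) supplies a polynomial modulus.

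Under W5, both values of $s$ are of exact order $n^{-1/2}$. Their S3 and SB3 give $d(t)^2=O_P(|\theta-\theta_0|^2+n^{-2\gamma})$ with $\gamma>1/4$. Together with their consistency and approximate score assumptions, this gives (R).

Under W5, $\nu_n\to0$ is equivalent to $\max_iW_i/\sqrt n\to0$, which follows from W4 by a union bound. Theorem 1 and part (i) now give CH's conclusions.

For necessity, take $\mathcal H=\{0\}$ in the problem above, so that $\hat\theta$ is the sample mean and $T_n^*=L$. The variables $L$ are uniformly sub-Gaussian, so (4) implies $EL^4\to3$. But $EL^4\le3-2E\sum_ia_i^4$. Hence $E\nu_n^4\to0$. ∎

## 6. Proof of Theorem 4

By Theorem 1 and Corollary 3(i), (5) holds for bounded continuous $g$. It remains to control tails. We bound the estimation error by a linear term plus a convex functional of the weighted empirical measure. Unlike a joint peeling argument, this does not require $\theta$ and $\eta$ to converge at the same rate.

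### A deterministic bound

Let $\mathcal F$ be the disjoint union of the three families
$$\{m_t-m_0:t\in T\},\qquad\{\psi_t-\psi_0:d(t)\le\rho\},\qquad\{e_t:d(t)\le\rho\}.$$
Write $d_f=d(t)$ for the member $f$ indexed by $t$. From now on $\|\cdot\|_k$ refers to $\mathcal F$, so $E\|S_k\|_k\le Ck^{1-b}$ for some $b>0$. Define the convex functional
$$R(Q)=\sup_{f\in\mathcal F}\big(|(Q-P)f|-\kappa d_f^2/2\big)_+.$$

By (7), $t=t(Q)$ satisfies $d(t)^2\le2R(Q)/\kappa$. If $d(t)\le\rho$, each of the three terms on the right of (8) is therefore at most $CR(Q)$. If $d(t)>\rho$, then $|\theta-\theta_0|\le Cd(t)^2/\rho$. In both cases,
$$|\theta(Q)-\theta_0|\le C\{|Q\psi_0|+R(Q)\}.\tag{9}$$

### A trimming inequality

The next lemma uses the stopping-time argument of Hoffmann-Jørgensen (1974).

**Lemma 7.** Let $\xi_i=w_iD_i$ with deterministic $w_i$, and let $\|\cdot\|$ be any of the seminorms above. Put $\mu=E\|\sum_{i\le n}\xi_i\|$. For $\lambda>0$ and an integer $j\ge1$, with probability at least $1-(\mu/\lambda)^j$ there is a set $I$ of fewer than $j$ indices such that
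$$\Big\|\sum_{i\notin I}\xi_i\Big\|\le j\lambda.$$

*Proof.* Set $\tau_0=0$. Let $\tau_{l+1}$ be the first $k\le n$ with $\|\sum_{\tau_l<i\le k}\xi_i\|>\lambda$, or $\infty$ if there is none. By Jensen's inequality, every subsum has expected norm at most $\mu$. Independence and Doob's maximal inequality therefore give
$$\Pr(\tau_{l+1}\le n\mid\tau_l=k)\le\mu/\lambda.$$
Thus $\Pr(\tau_j\le n)\le(\mu/\lambda)^j$. If $\tau_j=\infty$, remove the finite indices among $\tau_1,\dots,\tau_{j-1}$. At most $j$ blocks remain, and each has a sum of norm at most $\lambda$. ∎

### Case (a)

Consider the event, depending only on the data,
$$\Omega_n=\Big\{\max_i\|D_i\|_n\le n^{1-3b/4},\ \ \max_i|\psi_0(X_i)|\le\sqrt n\Big\}.$$
Doob's inequality gives $\Pr(\max_i\|D_i\|_n>x)\le2E\|S_n\|_n/x$. Together with $P|\psi_0|^2<\infty$, this shows that $\Pr(\Omega_n)\to1$.

Fix $r\ge2$. The moment assumption gives $\Pr(\max_iW_i>n^{b/4})=O(n^{-r})$. Condition on weights with $\max_iW_i\le n^{b/4}$. By (6) and $E\|S_k\|_n\le E\|S_n\|_n$,
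$$E\Big(\Big\|\sum_iW_iD_i\Big\|_n\,\Big|\,W\Big)\le Cn^{1-3b/4}.$$
Apply Lemma 7 with $\lambda=n^{1-b/2}$ and $j\ge4r/b$. On $\Omega_n$, each removed term has norm at most $\lambda$. So on $\Omega_n$, outside an event of probability $O(n^{-r})$,
$$\|\mathbb P_n^*-P\|_n\le2jn^{-b/2}.$$
For large $n$ this implies $R(\mathbb P_n^*)\le n^{-1/2}$. By (9) and the boundedness of $\Theta$,
$$E\big[|\sqrt n(\hat\theta^*-\theta_0)|^r;\Omega_n\big]\le C+CE\big[|\sqrt n\,\mathbb P_n^*\psi_0|^r;\Omega_n\big].$$

On $\Omega_n$ we may replace $\psi_0(X_i)$ by $\zeta_i=\psi_0(X_i)1\{|\psi_0(X_i)|\le\sqrt n\}$. These variables satisfy $|E\zeta_i|\le Cn^{-1/2}$ and $E|\zeta_i|^r\le Cn^{r/2-1}$. Rosenthal's inequality, conditional on $W$, bounds the last expectation by
$$C+CE\Big(n^{-1}\sum_iW_i^2\Big)^{r/2}+CEW_1^r\le C.$$

Since $\Pr(\Omega_n)\to1$ and $\sqrt n(\hat\theta-\theta_0)=O_P(1)$, we conclude that $E_W|T_n|^r=O_P(1)$ for every $r$. Choosing $r$ above the growth order of $g$ and truncating $g$ proves (5).

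### Case (b)

Fix $r\in(p,q)$, and let $F=\sup_{f\in\mathcal F}|f-Pf|\in L_q(P)$. We first bound $R$ on unweighted samples.

Apply Lemma 7 to $S_k$ with $\lambda=k^{1-b/2}$. Outside an event $N_k$ of probability at most $(Ck^{-b/2})^j$, for all $f\in\mathcal F$,
$$|(\mathbb P_k-P)f|\le jk^{-b/2}(k^{-1/2}+d_f^2)+\frac jk\max_{i\le k}F(X_i).$$
For large $k$, the coefficient of $d_f^2$ is at most $\kappa/2$. Also $\|\max_{i\le k}F(X_i)\|_{L_r}\le Ck^{1/q}$. On $N_k$ we use $R(\mathbb P_k)\le\mathbb P_kF$. Hölder's inequality gives
$$\|1_{N_k}\mathbb P_kF\|_{L_r}\le C\Pr(N_k)^{1/r-1/q}\le C/k$$
for a sufficiently large fixed $j$. Hence, with $\beta=\min(b/2,\,1/2-1/q)>0$,
$$\|R(\mathbb P_k)\|_{L_r}\le Ck^{-1/2-\beta}.\tag{10}$$
The bound $R(\mathbb P_k)\le\mathbb P_kF$ extends (10) to the finitely many small $k$.

Next condition on $W=w$, and relabel so that $w_1\ge\dots\ge w_n\ge w_{n+1}=0$. Then $\mathbb P_n^*$ is a convex combination of unweighted empirical measures:
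$$\mathbb P_n^*=\sum_k\frac{k(w_k-w_{k+1})}{n}\,\mathbb P_k.$$
Convexity of $R$, Minkowski's inequality and (10) give
$$\|R(\mathbb P_n^*)\|_{L_r}\le\frac Cn\sum_k(w_k-w_{k+1})k^{1/2-\beta}\le\frac Cn\sum_kw_kk^{-1/2-\beta}\le\frac{C|w|}n.$$
The last step is Cauchy–Schwarz. The Marcinkiewicz–Zygmund inequality gives the same bound for $\|\mathbb P_n^*\psi_0\|_{L_r}$.

Now $|w|^2=n(1+c_n^2)$. Applying (9) to $w$ and to unit weights yields
$$E(|T_n|^r\mid W)\le C(1+c_n)^r.$$
Consequently, for every $M>0$,
$$E\big[|T_n|^p;|T_n|>M\big]\le CM^{p-r}+CE\big[(1+c_n)^p;c_n>2c\big].$$
The last term tends to zero by W5 and $Ec_n^p\to c^p$. Truncating $g$ and applying Markov's inequality proves (5).

### The condition on $c_n$

Integration of the tail gives
$$E[W_1^2;W_1>\lambda]\le\lambda^2\Pr(W_1>\lambda)+2\|W_1\|_{2,1}\sup_{u\ge\lambda}u\sqrt{\Pr(W_1>u)}.$$
So W3 and W4 make $W_1^2$ asymptotically uniformly integrable. By exchangeability the same is true of the average $c_n^2$. With W5, this gives $Ec_n^2\to c^2$.

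For necessity, consider the sample mean of $\pm1$ variables, where $T_n=(c_n/c)L$. Given the data and $c_n>0$, exchangeability shows that the second moment of $L$ is the sample variance $s_n^2$, which tends to 1. Jensen's inequality gives
$$E_W[|T_n|^p;c_n>2c]\ge s_n^p\,E[(c_n/c)^p;c_n>2c].$$
Conditional weak convergence gives $E_W[|T_n|^p;c_n\le2c]\ge E|G|^p-o_P(1)$. Thus (5) for $g(x)=|x|^p$ forces $E[c_n^p;c_n>2c]\to0$. With W5, this gives $Ec_n^p\to c^p$. ∎

## 7. Example: partially linear regression

Let $Y=\theta_0V+\eta_0(Z)+\xi$, with $V$ bounded and $\xi$ independent of $(V,Z)$. Assume $E\xi=0$ and $0<E|\xi|^q<\infty$ for some $q>2$. Put $h(Z)=E(V\mid Z)$ and $\tilde V=V-h(Z)$, and assume $P\tilde V^2>0$.

Let $\Theta$ be a compact interval. Let $\mathcal H$ be a convex, uniformly bounded class with $L_2$ bracketing entropy at most $Cu^{-\alpha}$, where $0<\alpha<2$. Assume that weighted least squares minima over $T$ are attained, and that
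$$t_\pm=(\theta_0\pm\delta,\ \eta_0\mp\delta h)\in T\quad\text{for some }\delta>0.$$
Two standard cases with $Z\in[0,1]$ are the following (see van de Geer 2000, Chapter 2, for the entropy bounds).

- **Monotone nuisance.** $\mathcal H$ consists of the nondecreasing functions into $[-1,1]$, so $\alpha=1$. It suffices that $\sup|\eta_0|<1$, $\inf\eta_0'>0$ and $h$ is Lipschitz.
- **Sobolev nuisance**, as in CH's Section 6.3. Here $\mathcal H=\{\eta:|\eta|\le1,\ \int(\eta^{(k)})^2\le M\}$, so $\alpha=1/k$. It suffices that $\eta_0$ satisfies both constraints strictly and that $h$ belongs to the same Sobolev space.

Put $g_t=(\theta-\theta_0)V+(\eta-\eta_0)(Z)$ and $d(t)^2=Pg_t^2$. Then $d(t)^2\ge(\theta-\theta_0)^2P\tilde V^2$. Take
$$m_t=-(\xi-g_t)^2/2,\qquad\psi_t=(\xi-g_t)\tilde V,\qquad e_t=(\xi-g_t)g_t/\delta.$$
Direct calculation gives
$$P(m_t-m_0)=-d(t)^2/2,\qquad P\psi_t=-(\theta-\theta_0)P\tilde V^2,\qquad Pe_t=-d(t)^2/\delta.$$

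Each of $m_t-m_0$, $\psi_t-\psi_0$ and $e_t$ vanishes when $g_t=0$ and is Lipschitz in $g_t$ with constant $C(1+|\xi|)$. Since $\xi$ is independent of $(V,Z)$, Lemma 5(c) applies to all three families.

At a maximizer $t$ of $Qm_t$, the derivatives towards $t_\pm$ are nonpositive. Since $g_{t_\pm}=\pm\delta\tilde V$, this says
$$Q\big[(\xi-g_t)(\pm\delta\tilde V-g_t)\big]\le0.$$
Hence $|Q\psi_t|\le Qe_t$, and M3 holds even when the constraints are active.

Thus (S$_\varepsilon$) and (M$_\varepsilon$) hold with polynomial moduli. With only $q>2$ error moments, we obtain three conclusions:

- The bootstrap is consistent for every scheme with $\nu_n=o_P(1)$ and $1/c_n=O_P(1)$.
- The bootstrap variance is consistent for every scheme satisfying W1–W5.
- All conditional moments converge for Efron's bootstrap and the Bayesian bootstrap.
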